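# Three Families and Two Adjoint Higgs Fields from SO(10) at Level Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a four dimensional $N=1$ heterotic vacuum in which SO(10) is realized as a level two current algebra, with three net chiral families and two massless adjoint Higgs multiplets. It is a dihedral quotient of a Landau–Ginzburg compactification of the Spin(32)/$Z_2$ string. We show that the global world-sheet anomaly vanishes, and we derive all massless matter charged under SO(10) or under an asymptotically free hidden SU(4). There is no anomalous U(1). The adjoints have flat directions, exact at string tree level, which break SO(10) to $SU(3)\times SU(2)\times U(1)^2$.

## 1. Introduction

A conventional grand unified model uses an adjoint Higgs field to break its gauge symmetry. In a chiral, supersymmetric heterotic vacuum this requires a current algebra of level greater than one [1]. Chaudhuri, Chung, Hockney and Lykken [2] used real fermionization to build such vacua for SO(10) at level two. Their Model A has two adjoints, but only two net families. They left three families as an open problem, and noted that an earlier candidate [3] appears to violate world-sheet supersymmetry.

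Later searches with fermions [4] and orbifolds [5,6] also produced only even numbers of SO(10) families at level two. A three generation SU(5) model at this level is known, but it contains a chiral exotic [7]. Kakushadze and Tye obtained three families by going to level three [8], and further $E_6$ models were found at that level in [9]. The level two failures were attributed to the even number of fixed points of a $Z_2$ twist. This led to the conjecture that the family number is a multiple of the level [8,9].

Every model in the classification of [8] has exactly one adjoint, whereas field theory models of fermion masses and of doublet-triplet splitting generally use several [10]. Kakushadze pointed out that three-family models beyond free field constructions might exist, but that the tools to build them were lacking [11].

Here we give such a model. Its gauge group contains $SO(10)_2\times SU(4)_1\times U(1)$, where subscripts denote levels. The massless chiral multiplets charged under the first two factors are exactly

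$$
\begin{aligned}
&2\,(45,1)_0+6\,(16,1)_{-1/2}+3\,(\overline{16},1)_{1/2}+6\,(10,1)_{1}+3\,(10,1)_{-1}\\
&+3\,(1,4)_{-1/2}+(1,4)_{3/2}+3\,(1,\bar4)_{1/2}+(1,\bar4)_{-3/2}.
\end{aligned}\tag{1.1}
$$

To our knowledge this is the first three-family SO(10) vacuum with an adjoint Higgs at level two. It is also the first three-family heterotic SO(10) vacuum with more than one adjoint, at any level. It disproves the conjecture just mentioned.

Several ingredients are taken from earlier work. The diagonal embedding goes back to [1], and dihedral toroidal orbifolds were used to reach level two in [6]. We compute the spectrum by the method of Kachru and Witten [12], and use the flatness argument of Distler and Kachru [13]. As in those papers, we assume the standard description of the infrared fixed point of a (2,2) Landau–Ginzburg theory.

There are two new steps. We let the $Z_2$ twist act on an interacting theory, where its fixed states need not come in powers of two. We also let the orbifold group act unfaithfully on the gauge fermions, which cancels an otherwise fatal anomaly.

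Section 2 collects the world-sheet rules we need. Section 3 gives the embedding and proves its consistency. Section 4 derives (1.1), and section 5 treats anomalies and flat directions. We end with the questions that remain.

## 2. Landau–Ginzburg vacua and their massless states

Take five chiral superfields $X_i=(x,y,p,u,v)$ of weights $w_i=(2,2,1,1,1)$, with the degree seven superpotential

$$
W=x^3p+p^5y+y^3u+u^5x+v^7+a\,v\,p^3u^3 .\tag{2.1}
$$

The first four terms form a loop polynomial. Hence $W$ has an isolated critical point at $a=0$, and also for small $a$. We take $a$ small and nonzero unless stated otherwise.

The central charge is 9. The quotient by $J:X_i\to e^{2\pi iw_i/7}X_i$ is a (2,2) theory $\mathcal C$, the small radius limit of the septic hypersurface in $\mathbb P(2,2,1,1,1)$. Its left and right U(1) charges will be called $q$ and $\bar q$.

To obtain a Spin(32)/$Z_2$ vacuum we add 26 left-moving Majorana–Weyl fermions and divide by $g=e^{-i\pi q}(-1)^F$, where $F$ counts these fermions. The element $g$ has order 14 and implements both the $J$ and the GSO projections. In the sector twisted by $g^k$ the left-movers are Neveu–Schwarz (NS) for odd $k$ and Ramond (R) for even $k$.

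We will also twist by linear symmetries $\gamma$ of $W$ with unit determinant. The following rules are those of [12], with additional twists included as in [14,15].

**(i) Massless fermions.** These are the cohomology classes of

$$\bar Q=\oint\sum_i\psi_i\,\partial_iW$$

with left conformal dimension $h_{\mathcal C}+h_{\rm gauge}=1$. The operator $\bar Q$ acts on the Fock space of the left-moving oscillators of $X_i,\bar X_i$ and of their fermionic partners $\psi_i,\bar\psi_i$. It annihilates barred quanta and creates unbarred ones. Classes with $\bar q=-\frac12$ belong to chiral multiplets, and those with $\bar q=\frac12$ are their conjugates. Classes with $\bar q=\pm\frac32$ are gauginos.

**(ii) Oscillators.** We measure oscillator energies in units of $1/112$. If $\gamma$ has eigenvalues $e^{2\pi i\theta_i}$, define in the sector $\gamma g^k$

$$
\nu_i\equiv112\,\theta_i+8k\,w_i\pmod{112},\qquad|\nu_i|\le56,\qquad\sigma_i={\rm sign}\,\nu_i .
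$$

The creation modes of $X_i$ and $\bar X_i$ have energies congruent to $\nu_i$ and $-\nu_i$ respectively. The same holds for $\psi_i$ and $\bar\psi_i$, with a shift by 56 when $k$ is odd.

Let $w$ be the total weight of the oscillators in a state, with barred fields counted negatively. Let $n$ be the number of $\psi$'s minus the number of $\bar\psi$'s. Then

$$q=q_0+\frac w7-n,\qquad\bar q=\bar q_0+\frac w7 ,\tag{2.2}$$

where $q_0,\bar q_0$ are the charges of the vacuum.

**(iii) NS vacua.** These have

$$
112\,h_0=\tfrac12\sum_i|\nu_i|-28,\quad
14\,q_0=\sum_i\Big(\sigma_iw_i-\frac{\nu_i}8\Big),\quad
14\,\bar q_0=\sum_i\Big(\sigma_i(w_i-7)+\frac{\nu_i}8\Big).\tag{2.3}
$$

Under a diagonal symmetry with charges $c_i$, where $\sum c_i=0$, the vacuum has charge $\frac12\sum\sigma_ic_i$. We will need the charge formulas only in sectors without zero modes.

**(iv) R ground states.** These have $h=\frac38$. For $k=2l$ they are the $J$-invariant forms $f\prod dX_{\rm fixed}$. Here $f$ lies in the Jacobian ring of $W$ restricted to the subspace fixed by $\gamma J^l$. Symmetries act on these forms in the natural way. The charges are $(q,\bar q)=(\tau-\alpha,\tau+\alpha)$, with

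$$
\tau=\frac{\deg f}7+\sum_{\rm fixed}\Big(\frac{w_i}7-\frac12\Big),\qquad
\alpha=\sum_{\rm not\ fixed}\Big(t_i-\frac12\Big),
$$

where $t_i\in(0,1)$ are the eigenphases of $\gamma J^l$. If nothing is fixed, there is a single ground state. It is neutral under commuting symmetries of unit determinant, and $\bar q=-q={\rm age}-\frac52$, where ${\rm age}=\sum t_i$.

**(v) Unitarity and spectral flow.** R states have $h\ge\frac38$ and NS states have $h\ge|q|/2$. NS states with $h=0$ are left spectral flows of R ground states with $|q|=\frac32$. Those with $h=\frac12$ and $q=\pm1$ are flows of R ground states with $q=\mp\frac12$.

## 3. Embedding the level two current algebra

### 3.1 The dihedral group

The superpotential is invariant under

$$
r:\ X_i\to e^{2\pi ic_i/16}X_i,\quad c_i=(1,-1,-3,3,0),\qquad
s:\ x\leftrightarrow y,\ \ p\leftrightarrow u .\tag{3.1}
$$

These generate a dihedral group $\Gamma$ of order 32. Both have unit determinant, so $\Gamma$ preserves the two $N=2$ algebras and the two spectral flows. World-sheet and spacetime supersymmetry therefore survive in the quotient.

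Divide the gauge fermions into ten complex fermions $\lambda^A$ and six real fermions $\chi^m$, and let

$$
r:\ \lambda\to i\lambda,\ \ \chi\to\chi,\qquad
s:\ \lambda\leftrightarrow\bar\lambda,\ \ \chi\to-\chi .\tag{3.2}
$$

The invariant bilinears generate $SO(10)\times SO(6)$. The SO(10) current is the sum of the currents built from ${\rm Re}\,\lambda$ and from ${\rm Im}\,\lambda$, so it has level two. The $SO(6)\simeq SU(4)$ has level one.

We lift $r$ to Spin(26) as

$$\tilde r=e^{2\pi iV\cdot H},\qquad V=\big((\tfrac14)^{10},0^3\big),\qquad V^2=\tfrac58 .$$

We lift $s$ to the product $\tilde s$ of the sixteen gamma matrices for the directions that it reverses. Then $\tilde r^4=\tilde s^2=1$ and $\tilde s\tilde r\tilde s=\tilde r^{-1}$, so this is an action of $\Gamma$. Our model is the quotient of the vacuum of section 2 by this action.

### 3.2 Consistency

An orbifold is modular invariant at all genera when its global anomaly, a class in $H^4(\Gamma,\mathbb Z)$, vanishes. The remaining freedom is discrete torsion [16]. The action on $\mathcal C$ is left-right symmetric and does not contribute. The gauge fermions contribute $\frac12p_1(U)$, where $U$ is the representation (3.2).

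Let $L_m$ be the real two dimensional representation in which $r$ rotates by $2\pi m/16$ and $s$ reflects. Let $\delta=\det L_m$. Then $U=10L_4\oplus6\delta$ is the real representation underlying

$$E=(5L_4\oplus3\delta)\otimes\mathbb C .$$

Since $E$ has trivial determinant, $\frac12p_1(U)=-c_2(E)$.

Put $b=c_1(\delta\otimes\mathbb C)$, so that $2b=0$. Let $e_m$ be the Euler class of $L_m$, with coefficients twisted by $\delta$. Then $c(L_4\otimes\mathbb C)=1+b-e_4^2$, and

$$c_2(E)=28b^2-5e_4^2=-5e_4^2 .$$

Now $e_m=m\,e_1$. Also $e_{16}=0$, because $L_{16}$ has an invariant vector. Therefore

$$\tfrac12p_1(U)=5\,(4e_1)^2=5\,e_1e_{16}=0,\tag{3.3}$$

and the model is consistent.

On the subgroup generated by $r$, this is the level matching condition $16\cdot\frac12V^2=5\in\mathbb Z$. An element of order four with the same gauge action would give $\frac54$. This is why $\Gamma$ must be larger than its image in the gauge group.

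### 3.3 Projections

Denote the sector $r^jg^k$ by $(j,k)$. The reflection $s$ identifies $(j,k)$ with $(-j,k)$, and CPT relates it to $(-j,-k)$.

In this sector the gauge states have weights $P'=P+jV$, and the GSO projection ties the SO(26) class of $P$ to $q$. The usual shift orbifold phase of $r$ is $\exp2\pi i(P'\cdot V-\frac12jV^2)$. A state whose $\mathcal C$ factor has $r$-charge $c$ therefore survives if

$$c+16\,P'\cdot V-5j\equiv0\pmod{16}.\tag{3.4}$$

For $j=0,8$ we must also project by $s$.

There are two classes of reflections, represented by $s$ and $rs$. Their gauge lifts are conjugate under $e^{\pi iV\cdot H}$, which commutes with SO(10). The GSO projection therefore correlates $q$ with SO(10) chirality in the same way in both classes.

The centralizer of a reflection $\gamma$ is generated by $\gamma$ and $z=r^8$. Invariance under $\gamma$ follows from level matching. It remains to find the action of $z$.

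Since $\tilde r^8=1$, the gauge fermions are untwisted in the $z$ sector. An element $\gamma\in\Gamma$ acts there by its natural action times a phase $\epsilon(\gamma)$. The natural action and the full action are both representations of $\Gamma$, so $\epsilon$ is a character. Equation (3.4) with $j=8$ gives $\epsilon(r)=e^{-5\pi i}=-1$. Hence

$$\epsilon(rs)=-\epsilon(s).\tag{3.5}$$

The modular transformation $\tau\to-1/\tau$ exchanges twist and insertion. It shows that $z$ acts in the sector of a reflection $\gamma$ as $\epsilon(\gamma)=\pm1$ times its natural action.

*The two classes of reflections thus keep opposite eigenspaces of $z$.* The sign $\epsilon(s)$ is the choice of discrete torsion, and (1.1) will not depend on it.

## 4. The massless spectrum

### 4.1 Sectors and ground states

Table 1 lists the gauge states that can be massless. A periodic real fermion contributes $\frac1{16}$ to the conformal dimension, and a complex fermion twisted by $\frac14$ contributes $\frac1{32}$. By rule (v), R sectors require $h_{\rm gauge}\le\frac58$.

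| Twist | NS: states and $h_{\rm gauge}$ | R: states and $h_{\rm gauge}$ |
|---|---|---|
| $j\equiv0 \bmod 4$ | vacuum, $0$; $\lambda,\bar\lambda,\chi$, $\frac12$; bilinears, $1$ | none |
| $j$ odd | vacuum, $\frac5{16}$; $10$, $\frac9{16}$; $45$ and $6$, $\frac{13}{16}$ | none |
| $j\equiv2 \bmod 4$ | none | $4,\bar4$, $\frac38$ |
| reflection | spinors, $1$ | $16,\overline{16}$, $\frac58$ |

*Table 1. Gauge states light enough to appear in massless fields.*

We next need the R ground states of $\mathcal C$ twisted by $1$, $r^4$, $r^8$ and the reflections. For $l=1,\dots,6$ no field is fixed, and the ages are

$$
\begin{array}{ll}
1:\ (1,2,3,2,3,4),&r^4:\ (2,2,2,3,3,3),\\
r^8:\ (3,2,3,2,3,2),\qquad&s,\ rs:\ (2,2,3,2,3,3).
\end{array}\tag{4.1}
$$

Age two gives $(q,\bar q)=(\frac12,-\frac12)$. For $l=0$ there are three cases.

- The untwisted sector contains the Jacobian ring of $W$ in degrees $0,7,14,21$.
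- The elements $r^4$ and $r^8$ fix only $v$. No form $v^e dv$ with $e\le5$ is $J$-invariant, so there are no states.
- A reflection fixes $v$, one combination $\xi$ of $x,y$, and one combination $\eta$ of $p,u$. The restricted Jacobian ring has top degree 13, and its invariant forms have $\deg f=3$ or $10$. The former have $q=\bar q=-\frac12$, and the latter are their conjugates.

Ground states with $|q|=\frac32$ occur only for the trivial twist. They are $\Gamma$-invariant and have $|\bar q|=\frac32$. The entries of Table 1 with $h_{\rm gauge}=1$ therefore give only the gauginos of $SO(10)\times SU(4)$.

The 10 and 6 at odd $j$ need odd $q$, together with $h_{\mathcal C}=\frac7{16}$ and $\frac3{16}$ respectively. Both are forbidden by unitarity. The four remaining sources of charged states are treated below.

### 4.2 Families

Spinors of SO(10) come from R ground states in the reflection sectors. We name the representations so that $q=-\frac12$ gives a 16 and $q=\frac12$ a $\overline{16}$.

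There are no Jacobian relations in degree three. Each class of reflections therefore offers six 16's, with

$$
f=\xi\eta,\ \eta^2v,\ v^3\quad(z=+1),\qquad
f=\eta^3,\ \xi v,\ \eta v^2\quad(z=-1).\tag{4.2}
$$

By (4.1), each also offers three $\overline{16}$'s, at $l=1,2,4$, all with $z=+1$.

According to (3.5), one class keeps the even states and the other keeps the odd states. The first gives three pairs $16+\overline{16}$. The second gives three unpaired 16's. Together they give

$$6\,(16,1)_{-1/2}+3\,(\overline{16},1)_{1/2}.$$

The odd number has a simple geometric meaning. On the resolved septic, $s$ fixes a curve of genus six and two rational curves. This set has Euler characteristic $-6$, and the net family number is minus one half of that.

### 4.3 Adjoint Higgs fields

A 45 requires odd $j$, odd $k$, even $q$ and $h_{\mathcal C}=\frac3{16}=\frac{21}{112}$. In the sector $(j,k)$,

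$$\nu\equiv(16k+7j,\ 16k-7j,\ 8k-21j,\ 8k+21j,\ 8k).\tag{4.3}$$

By $s$ and CPT it suffices to take $j,k\in\{1,3,5,7\}$. Equation (2.3) gives Table 2.

| | $j=1$ | $j=3$ | $j=5$ | $j=7$ |
|---|---|---|---|---|
| $k=1$ | **13** | 45 | **19** | 51 |
| $k=3$ | 56 | 51 | 29 | 24 |
| $k=5$ | 59 | 40 | 56 | 37 |
| $k=7$ | 42 | 28 | 84 | 70 |

*Table 2. The vacuum dimensions $112\,h_0$.*

Only two sectors lie below 21.

In $(1,1)$ we have $\nu=(23,9,-13,29,8)$ and $(q_0,\bar q_0)=(-\frac17,-\frac9{14})$. The missing energy is 8, and the only oscillator this light is $v$.

In $(5,1)$ we have $\nu=(51,-19,15,1,8)$ and $(q_0,\bar q_0)=(-\frac27,-\frac{11}{14})$. The missing energy is 2, and the only oscillator this light is $u$.

The candidates are thus

$$v\,|1,1\rangle,\qquad u^2\,|5,1\rangle .\tag{4.4}$$

Both have $(q,\bar q)=(0,-\frac12)$. Each is the only state at its energy, so each is a $\bar Q$ cohomology class.

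Their $r$-charges, including those of the vacua, are $c=3$ and $c=1+6=7$. The gauge weights of the 45 are $V$ minus two distinct unit vectors in the $\lambda$ directions, so $16P'\cdot V=2$. The left side of (3.4) is then $3+2-5=0$ for the first state and $7+2-25=-16$ for the second. Both survive, and we obtain $2\,(45,1)_0$.

### 4.4 Vectors

The states $\lambda,\bar\lambda,\chi$ at $j=0,4,8$ combine with spectral flows of R ground states. They have $16P'\cdot V=4,-4,0$ respectively.

At $j=0$ the ground states with $l\ne0$ are $\Gamma$-invariant, so they give nothing. We are left with degree seven polynomials, which flow to $q=1$. The monomials of $r$-charge 4 are

$$p^4v^3,\quad p^5uv,\quad xuv^4,\quad xpu^2v^2,\quad xp^2u^3,\quad y^2u^2v,\quad x^2yu .\tag{4.5}$$

They satisfy one relation, $uv\,\partial_yW=0$. Each of the six classes combines with $\bar\lambda$, and then with its image under $s$. This gives $6\,(10,1)_1$.

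A 6 of SU(4) would need a class that is invariant under $r$ and odd under $s$. The only such polynomials are combinations of $x^3p-y^3u$ and $p^5y-u^5x$. Both are removed by the independent relations $(x\partial_x-y\partial_y)W$ and $(p\partial_p-u\partial_u)W$.

At $j=4$, (4.1) gives three states with $c=0$, which flow to $q=-1$. Condition (3.4) keeps $\lambda$ only, giving $3\,(10,1)_{-1}$. At $j=8$ the states again have $c=0$, and (3.4) has no solution.

### 4.5 The hidden sector

Spinors of SO(6) occur at $j=2,6$ and even $k$. They need oscillator energy 28 and, by (3.4), $c\equiv5j$. It suffices to take $k=0,2,4,6$, provided we keep both signs of $\bar q$. Table 3 lists the available oscillators. Each may be replaced by its fermionic partner.

| $k$ | $j=2$ (need $c\equiv10$) | $j=6$ (need $c\equiv14$) |
|---|---|---|
| 0 | $x(14),\ \bar y(14)$ | $\bar p(14),\ u(14)$ |
| 2 | $v(16),\ y(18),\ \bar p(26)$ | $p(2),\ \bar y(10),\ v(16)$ |
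| 4 | $\bar p(10)$ | $\bar x(6),\ p(18),\ y(22)$ |
| 6 | $\bar x(2),\ p(6),\ \bar u(22)$ | $x(26)$ |

*Table 3. Oscillators of energy at most 28. At $k=0$ there are also zero modes of $v$, which are neutral under $r$.*

At $k=0$ the charges are 2 and 6, so these states are projected out. In $(2,2)$, $(2,4)$ and $(6,6)$ the energy 28 cannot be reached. Three sectors remain.

*Sector $(2,6)$.* The allowed states are $\{\bar u,\bar\psi_u\}\times\{\bar x^3,\ \bar x^2\bar\psi_x,\ \psi_p,\ p\}$. Through the term $x^3p$ in $W$, $\bar Q$ maps the first two entries of the second set onto the last two. There is no cohomology.

*Sector $(6,2)$.* The vacuum has age two. The allowed states are

$$\{v,\psi_v\}\times\{p\bar\psi_y,\ p\bar y,\ \psi_p\bar\psi_y,\ \psi_p\bar y,\ p^6,\ p^5\psi_p\}.$$

Through the term $p^5y$, $\bar Q$ maps the first four entries of the second set onto the last two. The kernel is spanned by $\psi_p\bar y$ and one combination of $p\bar y$ and $\psi_p\bar\psi_y$. This leaves four classes with $\bar q=-\frac12$ and $q=\frac12,-\frac12,-\frac12,-\frac32$.

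*Sector $(6,4)$.* The vacuum has age two. The allowed states are $\{\bar x,\bar\psi_x\}\times\{y,\psi_y\}$. All have $\bar q=-\frac12$, so $\bar Q$ vanishes on them. Their charges are $q=\frac32,\frac12,\frac12,-\frac12$.

The GSO projection assigns a 4 to $q\equiv-\frac12$ and a $\bar4$ to $q\equiv\frac12$ mod 2. This gives the second line of (1.1), and completes its derivation.

The SU(4) theory has four flavors, so it is asymptotically free. No massless field is charged under both SU(4) and SO(10).

## 5. Aspects of the vacuum

### 5.1 Anomalies

Modular invariance requires the mixed anomalies of any U(1), divided by the levels, to be equal [17]. This gives an independent test of section 4. The indices of the $10,16,45$ and $4$ are $1,2,8$ and $\frac12$. The cubic SU(4) anomaly clearly cancels. For the charge $q$,

$$
A_{SO(10)}=2\big(-3+\tfrac32\big)+(6-3)=0,\qquad
A_{SU(4)}=\tfrac12\big(-\tfrac32+\tfrac32+\tfrac32-\tfrac32\big)=0 .
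$$

With $N$ net families the first expression would be $3-N$. Had the signs in (3.5) been equal, (4.2) would have given $N=0$ or $6$, and the test would have failed.

A second test is available at $a=0$, where the minimal model $v^7$ supplies another left-moving U(1). The oscillators $v$ and $\psi_v$ have charges $\frac17$ and $-\frac67$. An R vacuum with $l\ne0$ has charge $\frac12-\frac l7$, the form $v^edv$ has charge $\frac e7-\frac5{14}$, and the $k=1$ vacua are neutral. Spectral flow shifts the charge by $\pm\frac5{14}$. Summing over multiplets gives

$$
\begin{array}{ll}
\text{spinors: }-\frac87+\frac12=-\frac9{14},\qquad&\text{vectors: }\frac{10}7-\frac37=1,\\[2pt]
\text{adjoints: }\frac17,&\text{hidden fields: }0+\frac67=\frac67 .
\end{array}
$$

Hence

$$\tfrac12A_{SO(10)}=\tfrac12\big(-\tfrac97+1+\tfrac87\big)=\tfrac37,\qquad A_{SU(4)}=\tfrac12\cdot\tfrac67=\tfrac37 .$$

The two agree. This test involves every type of charged field, and it depends on the level being two.

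### 5.2 Singlets with $k=1$

We will need two facts about $SO(10)\times SU(4)$ singlets with $q=0$ and $k=1$.

**(A)** There is no cohomology at $\bar q=\frac12$.

**(B)** For even $j$ and $a\neq0$, the only gaugino is that of the U(1) generated by $q$.

By Table 1, such states are built on the gauge vacuum, with $j$ odd or $j\equiv0$ mod 4. Equations (2.2) and (2.3) fix their oscillator content, as shown in Table 4.

| $j$ | $\nu$ | oscillator energy | $(w,n)$ at $\bar q=\frac12$ |
|---|---|---|---|
| 0 | $(16,16,8,8,8)$ | 112 | $(14,2)$ |
| 1 | $(23,9,-13,29,8)$ | 64 | $(8,1)$ |
| 3 | $(37,-5,-55,-41,8)$ | 32 | $(4,1)$ |
| 5 | $(51,-19,15,1,8)$ | 58 | $(9,1)$ |
| 7 | $(-47,-33,-27,43,8)$ | 26 | $(5,1)$ |
| 4 | $(44,-12,36,-20,8)$ | 80 | $(3,0)$ |
| 8 | $(-40,-40,-48,-48,8)$ | 48 | $(6,2)$ |

*Table 4. Singlets with $k=1$ and $q=0$. For $\bar q=-\frac32$, subtract $(14,2)$ from the last column.*

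To prove (A), we take the rows in turn.

- **$j=0$.** The energy is at least $8w+56n=224$, which is too large.
- **$j=1$.** The only available $\psi$'s are $\psi_v(64)$ and $\psi_p(43)$. The first uses all the energy. The second leaves 21 units, which supply weight at most 4 instead of 7.
- **$j=3$.** The candidates are $\psi_p$ or $\psi_u$ times $v^{3+2m}\bar y^m$. Their energies, $25+21m$ and $39+21m$, never equal 32.
- **$j=5$.** The only states are $\psi_yu^5v^2$ and $\psi_yu^6p$. Both are exact, because $\bar Q$ replaces $\bar\psi_x(5)$ by $u^5$.
- **$j=7$.** The lightest candidate is $\psi_xv^3$, with energy $33>26$.
- **$j=4$.** Energy minus eight times weight must total 56. This quantity is 0 for $v$, is 56 for $\psi_v$ and $\bar\psi_v$, and is 28 for $x,\bar y,p,\bar u,\bar\psi_x,\psi_y,\bar\psi_p,\psi_u$. It is larger for all other oscillators. Condition (3.4) requires oscillator charge 6, which selects $\bar\psi_p\psi_uv^3$. Through the term $y^3u$, this is proportional to $\bar Q(\bar\psi_p\bar y^3v^3)$.
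- **$j=8$.** The states contain two of $\psi_x,\psi_y,\psi_p,\psi_u$ and a power of $v$. None has the charge 8 required by (3.4).

For (B) there are three cases.

- **$j=8$.** At most one oscillator of negative weight fits, so $w=-8$ is impossible.
- **$j=4$.** Energy plus six times weight is nonnegative for every oscillator and must total 14. With $n=-2$ this leaves only $\bar\psi_x\bar\psi_p\bar y^4$. This state is not closed, again because of the term $y^3u$.
- **$j=0$.** The $r$-invariant states are combinations of $X_i\bar X_i$ and $\psi_i\bar\psi_i$. The closed ones correspond to phase rotations under which every $\partial_iW$ is homogeneous. Invariance under $s$ gives the fields charges $(\alpha,\alpha,\beta,\beta,\kappa)$. Homogeneity of $\partial_pW=x^3+5p^4y+3avp^2u^3$ then forces $\alpha=2\beta$ and $\kappa=\beta$. This is the charge $q$.

### 5.3 Flat directions

The sector labels $k$ mod 14 and $j$ mod 2 are conserved quantum symmetries. A gauge generator that changes either label, or that changes $q$, has no diagonal matrix elements between states of definite labels and charge. It therefore has vanishing anomaly.

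By (B), the only other generator commuting with $SO(10)\times SU(4)$ is $q$, and its anomaly vanishes by section 5.1. *Thus for $a\ne0$ there is no anomalous U(1), and no one-loop Fayet–Iliopoulos term* [17].

The symmetry that counts $k$ is an R-symmetry [13]. A chiral multiplet whose fermion lies in sector $k$ has charge $k-1$, and the spacetime superpotential has charge $-2$ mod 14. Both adjoints (4.4) have $k=1$ and are neutral. No superpotential term can therefore be built from the adjoints alone.

Their flatness could still be spoiled by a term $S\,f(45_1,45_2)$, linear in another massless field $S$. Such a field must have $k=-1$ and $q=0$. It must also be neutral under SU(4) and under the center of Spin(10). By section 4 it is then a singlet. Its CPT conjugate would have $k=1$, $q=0$ and $\bar q=\frac12$, which is excluded by (A).

The superpotential and all its first derivatives thus vanish when only the adjoints have expectation values. This holds to all orders in the fields.

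Finally consider the D-terms. Both adjoints have $k=1$, odd $j$ and $q=0$. The selection rules above then show that only the SO(10) D-terms can be nonzero, and these vanish for values in a Cartan subalgebra. In particular,

$$\langle45\rangle=i\sigma_2\otimes{\rm diag}(M_1,M_1,M_1,M_2,M_2)$$

is flat for either adjoint. For generic $M_1,M_2$ it breaks SO(10) to $SU(3)\times SU(2)\times U(1)^2$.

## 6. Conclusions

SO(10) at level two is compatible with three families, several adjoint Higgs fields and an asymptotically free hidden sector. The family number is the index of an involution of the internal theory, and this index can be odd. Three issues remain.

1. *Neutral fields.* We have analyzed $SO(10)\times SU(4)$ singlets only in the sectors needed for section 5. We have not listed the others, nor excluded further gauge factors commuting with $SO(10)\times SU(4)$. Neither can change (1.1), produce an anomalous U(1), or lift the adjoint flat directions.

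2. *Phenomenology.* The spectrum contains the $16+\overline{16}$ pairs needed to reduce the rank, and 10's that can contain Higgs doublets. It has no 54, and SO(10) is not asymptotically free. We have not shown that the extra pairs become heavy, or that doublets and triplets split. The model is an existence proof and is not claimed to be realistic.

3. *Real fermionization.* Our internal theory is interacting. Whether three SO(10) families and an adjoint can be obtained within the real fermion construction of [2] is still open. Any obstruction must be specific to that construction, since the level alone does not impose one.
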